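\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\Hc}{{\cal H}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf ON THE LEAST DEGREE OF POLYNOMIAL FORMULATIONS OF GENERAL RELATIVITY}

\noindent\hrulefill

\noindent Lorentzian general relativity (GR) in $D+1\geq4$ dimensions is written in terms of real fields with canonical brackets and first class constraints only. The Hamiltonian constraint is quartic, and all other constraints and all structure functions are at most quadratic. No reality conditions or Dirac brackets arise, and the algebra closes on degenerate frames as well. The coordinates are a densitized frame and its commutation coefficients, taken as independent. A second version, also quartic, has manifest local Lorentz invariance. Degree four is shown to be the least possible: any first class formulation with canonical brackets, real or complex, whose spatially constant fields describe the Kasner solutions algebraically has a constraint of degree at least four.

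\noindent\hrulefill

\bigskip
1. Ashtekar's constraints \cite{Ash} have degree at most four, but in Lorentzian signature the variables are complex. Khatsymovsky \cite{Kha} obtained them from a real polynomial system of 18 canonical pairs. He showed that the reality conditions are second class constraints of that system and that the resulting Dirac brackets are not polynomial. Related difficulties appear in \cite{Imm,MUV}; the latter paper suggests conversion to first class constraints and leaves their polynomiality and degree open.

Lorentz covariant first class formulations are now known \cite{BTT,Mon}, but their constraints contain the inverse metric. Denominators can be cleared by powers of the determinant \cite{Tate}; for the three usual sets of real variables, Thiemann \cite{Thi} obtains degree ten in this way. Barbero's real formulation \cite{Bar} has degree six, with an inverse determinant in the brackets. Katanaev's \cite{Kat} uses a degenerate Poisson structure. In this note degree four is reached with real fields, canonical brackets and a polynomial first class algebra (Sections 1--4), and a matching lower bound is proved (Section 5).

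The closest earlier work is that of Ashtekar, Henderson and Sloan \cite{AHS}. They found, for $D=3$, that the densitized frame components of the spin connection and of the momentum form a closed algebra and make the constraints polynomials of low order. Similar currents are used for complex gravity in \cite{Nur}. These variables are not canonical, and the spin connection is still a function of the inverse triad. Here such currents are realised as quadratic functions of independent canonical fields, and closure is proved without inverting the frame. Commutation coefficients as unknowns are familiar from the orthonormal frame equations \cite{EM}, and commutators of a conformally rescaled frame from \cite{MN}.

Space is a closed parallelizable $D$-manifold, with coordinates adapted to a fixed volume form. All formulas are local, and $d^Dx$ is omitted in integrals. Coordinate indices are $\alpha,\beta,\ldots=1,\ldots,D$. Local indices $i,j,\ldots=1,\ldots,D$ are moved with $\delta_{ij}$. Degree means total degree in the canonical fields and their spatial derivatives.

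Take real fields $E_i^\alpha$ and $C_{ij}{}^k=-C_{ji}{}^k$, with momenta $P^i_\alpha$ and $B^{ij}{}_k$:
\begin{equation}
\begin{aligned}
\{E_i^\alpha(x),P^j_\beta(x')\}&=\delta_i^j\delta^\alpha_\beta\,\delta(x-x'),\\
\{C_{ij}{}^k(x),B^{lm}{}_n(x')\}&=(\delta_i^l\delta_j^m-\delta_i^m\delta_j^l)\delta^k_n\,\delta(x-x').
\end{aligned}
\end{equation}
We regard $E_i$ as the operator $E_i^\alpha\partial_\alpha$ and put
\begin{align}
d_i&\df\partial_\alpha E_i^\alpha,\qquad c_i\df C_{ij}{}^j,\qquad b_i\df d_i+c_i,\\
J^i{}_j&\df P^i_\alpha E_j^\alpha+B^{il}{}_kC_{jl}{}^k-\tfrac12B^{kl}{}_jC_{kl}{}^i-\partial_\alpha(E_l^\alpha B^{li}{}_j),\label{J}\\
U&\df-2E_id^i-d_id^i+\frac{b_ib^i}{D-1}-\tfrac14C_{ijk}C^{ijk}-\tfrac12C_{ijk}C^{ikj}.\label{U}
\end{align}
The Lagrangian density is $P^i_\alpha\dot E_i^\alpha+\frac12B^{ij}{}_k\dot C_{ij}{}^k$ minus the following constraints, each with its Lagrange multiplier:
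\begin{align}
T_{ij}^\alpha&\df[E_i,E_j]^\alpha-C_{ij}{}^kE_k^\alpha,\label{T}\\
S_{ijk}{}^l&\df\sum_{{\rm cycl}(ijk)}(E_iC_{jk}{}^l+C_{jk}{}^mC_{im}{}^l),\\
G_{ij}&\df\tfrac12(J_{ij}-J_{ji}),\\
\Hc_\alpha&\df P^i_\beta\partial_\alpha E_i^\beta+\partial_\beta(P^i_\alpha E_i^\beta)+\tfrac12B^{ij}{}_k\partial_\alpha C_{ij}{}^k-\partial_\alpha\tr J,\\
\Hc_0&\df\tfrac12\left[\tr(J^2)-(\tr J)^2-U\right].\label{H}
\end{align}
Since $J$ is quadratic, $\Hc_0$ is quartic. The other constraints are quadratic.

\bigskip
2. We compute the algebra with no assumption on the rank of $E$. Write $J(\Lambda)=\int\Lambda_i{}^jJ^i{}_j$, $G(\Lambda)=\int\Lambda_{ij}G_{ij}$, $\Hc(\xi)=\int\xi^\alpha\Hc_\alpha$ and $\Hc_0(N)=\int N\Hc_0$. By (\ref{J}), the variation $\delta_\Lambda=\{\,\cdot\,,J(\Lambda)\}$ is
\begin{equation}
\begin{aligned}
\delta_\Lambda E_i&=\Lambda_i{}^jE_j,\\
\delta_\Lambda C_{ij}{}^k&=\Lambda_i{}^lC_{lj}{}^k+\Lambda_j{}^lC_{il}{}^k-C_{ij}{}^l\Lambda_l{}^k+E_i\Lambda_j{}^k-E_j\Lambda_i{}^k.
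\end{aligned}\label{var}
\end{equation}
It is linear in the pair $(E,C)$, which is the reason for the low degree. To interpret it, define a bracket of ${\mathbb R}^D$-valued functions by
\[
[\sigma_1,\sigma_2]^k=\sigma_1^i\sigma_2^jC_{ij}{}^k+\sigma_1^iE_i\sigma_2^k-\sigma_2^iE_i\sigma_1^k.
\]
The equations $T=S=0$ are the Lie algebroid axioms \cite{Mac} for this bracket. Whether or not they hold, (\ref{var}) is the change in its coefficients under a local change of basis of ${\mathbb R}^D$. Hence (\ref{var}) is a representation of local $gl(D)$, and
\begin{equation}
\{J(\Lambda),J(\Lambda')\}=J([\Lambda,\Lambda']).\label{JJ}
\end{equation}
In particular, the $G_{ij}$ generate local $so(D)$.

If $\sigma_3$ is multiplied by a function $f$, the Jacobiator $[\sigma_1,[\sigma_2,\sigma_3]]+{\rm cycl}$ is multiplied by $f$ and acquires the extra term $(\sigma_1^i\sigma_2^jT_{ij}^\alpha\partial_\alpha f)\sigma_3$. This gives the second of the following relations; the first is immediate from (\ref{var}):
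\begin{equation}
\begin{aligned}
\delta_\Lambda T_{ij}^\alpha&=\Lambda_i{}^kT_{kj}^\alpha+\Lambda_j{}^kT_{ik}^\alpha,\\
\delta_\Lambda S_{ijk}{}^l&=\sum_{{\rm cycl}(ijk)}(\Lambda_i{}^mS_{mjk}{}^l+T_{ij}^\alpha\partial_\alpha\Lambda_k{}^l)-S_{ijk}{}^m\Lambda_m{}^l.
\end{aligned}\label{TS}
\end{equation}
The momenta enter $\Hc_0$ only through $J$. For any functional $F$ of $E,C$ we therefore have
\begin{equation}
\{F,\Hc_0(N)\}=\delta_{N\Pi}F,\qquad\Pi_{ij}\df J_{ji}-\delta_{ij}\tr J.\label{evol}
\end{equation}
Thus (\ref{TS}) gives the brackets of $T,S$ with both $G$ and $\Hc_0$. Among themselves $T,S$ commute.

Next put $\theta=\partial_\alpha\xi^\alpha$. Then
\begin{equation}
\Hc(\xi)=\int\left(P^i_\alpha[\xi,E_i]^\alpha+\tfrac12B^{ij}{}_k\,\xi C_{ij}{}^k\right)+\int\theta\,\tr J.\label{diff}
\end{equation}
The first integral drags $E_i,T_{ij}$ as vectors, $C,S$ as scalars and $J$ as a density. The second generates (\ref{var}) with $\Lambda=\theta\cdot1$ and commutes with $J$. So the brackets of $T,S$ with $\Hc(\xi)$ close, again by (\ref{TS}). The total variations of $d$ and $C$ are
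\[
\delta d_i=(\xi+\theta)d_i,\qquad
\delta C_{ij}{}^k=(\xi+\theta)C_{ij}{}^k+\delta_j^kE_i\theta-\delta_i^kE_j\theta.
\]
Besides $(\xi+2\theta)U$, the five terms of (\ref{U}) then produce $E_i\theta$ times $-2d_i$, $0$, $2b_i$, $-c_i$, $-c_i$, which sum to zero. Hence
\begin{equation}
\begin{gathered}
\{\Hc(\xi),\Hc(\xi')\}=\Hc([\xi,\xi']),\qquad\{\Hc(\xi),G(\Lambda)\}=G(\xi\Lambda),\\
\{\Hc(\xi),\Hc_0(N)\}=\Hc_0(\xi N-\theta N).
\end{gathered}
\end{equation}

The two remaining brackets require $\delta_\Lambda U$. From (\ref{var}),
\[
\delta_\Lambda d_i=\Lambda_{ij}d_j+E_j\Lambda_{ij},\qquad\delta_\Lambda b_i=\Lambda_{ij}b_j+E_i\tr\Lambda.
\]
The parts containing derivatives of $\Lambda$ in the variations of the five terms of (\ref{U}) are, in order,
\begin{gather*}
-2E_iE_j\Lambda_{ij}-2d_jE_i\Lambda_{ij},\qquad-2d_iE_j\Lambda_{ij},\qquad\tfrac2{D-1}b_iE_i\tr\Lambda,\\
-C_{ijk}E_i\Lambda_{jk},\qquad(C_{jki}-C_{ikj})E_i\Lambda_{jk}.
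\end{gather*}
Split $\Lambda=s+w$ into symmetric and antisymmetric parts. Since $U$ is invariant under constant rotations,
\begin{equation}
\begin{aligned}
\delta_\Lambda U={}&-2E_iE_js_{ij}-4d_jE_is_{ij}+\tfrac2{D-1}b_iE_i\tr s-2C_{ijk}E_is_{jk}\\
&-T_{ij}^\alpha\partial_\alpha w_{ij}+s_{ij}U_{ij},
\end{aligned}\label{dU}
\end{equation}
where $U_{ij}$ does not depend on $\Lambda$ and will drop out. By (\ref{JJ}), $\tr(J^2)$ and $\tr J$ commute with every $J(\Lambda)$. Therefore
\begin{align}
\{\Hc_0(N),G(w)\}&=\tfrac12\int NT_{ij}^\alpha\partial_\alpha w_{ij},\\
\{\Hc_0(N),\Hc_0(M)\}&=\tfrac12\int(M\delta_{N\Pi}U-N\delta_{M\Pi}U).\label{HH0}
\end{align}

To evaluate (\ref{HH0}), put
\[
v_\alpha=N\partial_\alpha M-M\partial_\alpha N,\quad u_i=E_i^\alpha v_\alpha,\quad\xi=u_iE_i,\quad\Lambda^u_{jk}=u_iC_{ijk}-E_ju_k.
\]
For any function $f$ and symmetric $s$,
\begin{gather*}
ME_i(Nf)-NE_i(Mf)=-u_if,\\
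\int\left[ME_iE_j(Ns_{ij})-NE_iE_j(Ms_{ij})\right]=-\int u_i(E_js_{ij}-d_js_{ij}).
\end{gather*}
The symmetric part of $\Pi$ is $s=\hat J-1\cdot\tr J$, where $\hat J=J-G$, and its antisymmetric part is $-G$. As $\tr s=-(D-1)\tr J$, the right side of (\ref{HH0}) equals $-\frac12\int v_\alpha T_{ij}^\alpha G_{ij}$ plus
\begin{equation}
\begin{aligned}
&\int u_i\left[\partial_\alpha(E_j^\alpha s_{ij})+b_i\tr J+C_{ijk}s_{jk}\right]\\
&\qquad=\int u_i\left[\partial_\alpha(E_j^\alpha\hat J_{ij})+C_{ijk}\hat J_{jk}-E_i\tr J\right]\\
&\qquad=J(\Lambda^u)-G(\Lambda^u)+\int\theta\,\tr J.
\end{aligned}\label{HH1}
\end{equation}
Substituting $\Lambda^u$ into (\ref{var}) gives the identities
\begin{equation}
\begin{aligned}
\delta_{\Lambda^u}E_j&=[\xi,E_j]-u_iT_{ij},\\
\delta_{\Lambda^u}C_{jk}{}^l&=\xi C_{jk}{}^l-u_iS_{ijk}{}^l-T_{jk}^\alpha\partial_\alpha u_l.
\end{aligned}\label{inner}
\end{equation}
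Indeed, in the second line the terms with undifferentiated $u$ add up to $u_i(E_iC_{jk}{}^l-S_{ijk}{}^l)$, and the others to $C_{jk}{}^mE_mu_l-[E_j,E_k]u_l$. Contract (\ref{inner}) with $P$ and $\frac12B$ to obtain $J(\Lambda^u)$, and compare (\ref{HH1}) with (\ref{diff}). The result is
\begin{equation}
\begin{aligned}
\{\Hc_0(N),\Hc_0(M)\}={}&\Hc(\xi)-G(\Lambda^u)-\tfrac12\int u_iB^{jk}{}_lS_{ijk}{}^l\\
&-\int\left(u_iP^j_\alpha+\tfrac12B^{ij}{}_k\partial_\alpha u_k+\tfrac12G_{ij}v_\alpha\right)T_{ij}^\alpha.
\end{aligned}\label{HH}
\end{equation}
This completes the list of brackets. {\it The constraints (\ref{T})--(\ref{H}) are first class on the whole phase space, with structure functions of degree at most two.} For $D=3$ a cosmological term ${\rm const}\cdot\det E$ may be added to $\Hc_0$. It is a rotation invariant density of weight two without derivatives, so it changes none of these relations.

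\bigskip
3. We now show that for $\det E>0$ the system is GR. The equation $T=0$ then fixes $C$ as the commutation coefficients of the $E_i$. The equation $S=0$ follows from the Jacobi identity; it is listed separately only so that (\ref{HH}) needs no $E^{-1}$. Define the spatial metric by
\begin{equation}
q^{\alpha\beta}=e^{-2\phi}E_i^\alpha E_i^\beta,\qquad e^{(D-1)\phi}=\det E,
\end{equation}
so that $q\df\det\|q_{\alpha\beta}\|=e^{2\phi}$.

The $E_i$ are orthonormal for the metric $\gamma_{\alpha\beta}=e^{-2\phi}q_{\alpha\beta}$. The standard formulas for an orthonormal frame and for a conformal rescaling read
\begin{gather*}
{\rm div}_\gamma E_i=-c_i,\qquad R[\gamma]=2E_ic_i-c_ic_i-\tfrac14C_{ijk}C_{ijk}-\tfrac12C_{ijk}C_{ikj},\\
e^{2\phi}R[q]=R[\gamma]-2(D-1)\Delta_\gamma\phi-(D-1)(D-2)(E_i\phi)(E_i\phi).
\end{gather*}
We also have ${\rm div}_\gamma E_i=d_i-E_i\ln\det E$. Hence $(D-1)E_i\phi=b_i$ and $(D-1)\Delta_\gamma\phi=E_ib_i-c_ib_i$. Substitution gives
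\begin{equation}
qR[q]=R[\gamma]-2E_ib_i+2c_ib_i-\tfrac{D-2}{D-1}b_ib_i=U.
\end{equation}

By (\ref{TS}), every variation of $(E,C)$ along $T=0$ has the form $\delta_\Lambda$ with $\Lambda=\delta E\,E^{-1}$. The symplectic potential on this surface is therefore $J(\Lambda)$. The components of $\delta q_{\alpha\beta}$ in the frame $e^{-\phi}E_i$ are $-2(s_{ij}-\delta_{ij}\tr s/(D-1))$, with $s$ the symmetric part of $\Lambda$. So on $T=G=0$,
\begin{equation}
J(\Lambda)=\int p^{\alpha\beta}\delta q_{\alpha\beta},\qquad p^{\alpha\beta}\df-\tfrac12e^{-2\phi}E_i^\alpha E_j^\beta\Pi_{ij},\label{pot}
\end{equation}
\begin{equation}
\Hc_0=2\Big(p^{\alpha\beta}p_{\alpha\beta}-\frac{(p^\alpha{}_\alpha)^2}{D-1}\Big)-\tfrac12qR[q].
\end{equation}
This is $\sqrt q$ times the Lorentzian ADM constraint, in units $8\pi G=1$. The variation generated by (\ref{diff}) is the Lie derivative on $q_{\alpha\beta}$. By (\ref{pot}), $\Hc(\xi)$ then equals $\int p^{\alpha\beta}{\cal L}_\xi q_{\alpha\beta}$, the ADM momentum constraint.

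For given $(q_{\alpha\beta},p^{\alpha\beta})$, the pair $(E,J)$ is fixed up to a local rotation, $B$ is arbitrary, and $P$ is found from (\ref{J}). Rotations are generated by $G$. The constraint $T$ shifts $B$ arbitrarily and, on $T=0$, leaves $E,C,J$ fixed. Thus {\it for $\det E>0$, reduction by $T,S,G$ gives the ADM phase space with the ADM constraints.} For $D=3$ there are 18 real canonical pairs, as in \cite{Kha}, and $18-9-3-3-1=2$ degrees of freedom.

\bigskip
4. The formulation of \cite{Kha} has the full local Lorentz group, and this can be kept at the same degree. Let the local indices be $a,b,\ldots=0,\ldots,D$, moved with $\eta={\rm diag}(-1,1,\ldots,1)$. Define $J,U,T,S,\Hc_\alpha$ by the same formulas, retaining the coefficient $1/(D-1)$. Add a canonical pair $(\nu^a,\rho_a)$ and put
\begin{gather*}
A_b{}^c=\nu^aC_{ab}{}^c-E_b\nu^c,\qquad F_{ab}=E_a\nu_b-E_b\nu_a-C_{ab}{}^c\nu_c,\\
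\tilde U=U-\tfrac14F_{ab}F^{ab}-\tfrac12A_{ab}A^{ab}-\frac{2b^aA_{ac}\nu^c+A_{ac}A^{ac}}{D-1}.
\end{gather*}
The constraints are
\begin{gather}
\nu^a\nu_a+1,\qquad\nu^aE_a^\alpha,\qquad B^{ab}{}_c\nu^c,\qquad A_b{}^{[c}\nu^{d]},\label{L1}\\
T_{ab}^\alpha,\qquad S_{abc}{}^{[d}\nu^{e]},\qquad J_{[ab]}-\nu_{[a}\rho_{b]},\qquad\Hc_\alpha+\rho_a\partial_\alpha\nu^a,\label{L2}\\
\tfrac12\big[\tr(J^2)-(\tr J)^2-\tilde U\big].\label{L3}
\end{gather}
The last one is quartic and the others are at most cubic.

All of them commute with $\nu^2+1$ modulo its derivatives. We may therefore calculate on the cotangent bundle of the hyperboloid $\nu^2=-1$. Make the local change of basis given, for either choice of sign, by the Lorentz matrix
\[
L_0{}^a=\nu^a,\qquad L_i{}^0=\pm\nu^i,\qquad L_i{}^j=\delta_i^j+\frac{\nu^i\nu^j}{1\pm\nu^0}.
\]
This is a point transformation $(E,C,\nu)\to(E',C',\nu)$, and we extend it canonically to the momenta. The components of $\nu$ in the new basis are $\delta^a_0$.

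The quantities $B,J,T,F,b$ transform as tensors. So do $A$ modulo $\nu^aE_a$, and $S$ modulo $T$. Integrating (\ref{dU}) with $s=0$ gives $U'=U-T^\alpha_{ab}(L^{-1}\partial_\alpha L)^{ab}$. Hence the last three constraints in (\ref{L1}) are equivalent to
\begin{equation}
E'_0=0,\qquad B'^{ab}{}_0=0,\qquad C'_{0j}{}^k=0.\label{triv}
\end{equation}
A Lorentz transformation moves $\nu$ and acts on the primed fields by a local rotation. Its generators in (\ref{L2}) are thus equivalent to $J'_{[ij]}$ together with the new momenta $\rho'$ of $\nu$. The diffeomorphism generator keeps its form, because $L$ is a scalar.

Now work modulo (\ref{triv}) and $\rho'$, and drop the primes. Formula (\ref{J}) gives $J^a{}_0=0$, while $J^i{}_j$ reduces to the current of Section 1. The two traces in (\ref{L3}) therefore reduce to those in (\ref{H}). Likewise $T_{0j}$ and $S_{0jk}{}^l$ vanish, and $T_{ij}$, $S_{ijk}{}^l$, $\Hc_\alpha$ take their previous values. With $\chi_j=C_{0j}{}^0$, the covariant $b_a$ has components $(0,b_j-\chi_j)$, and
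\begin{gather*}
A_{ab}A^{ab}=-\chi_j\chi_j,\qquad b^aA_{ac}\nu^c=-(b_j-\chi_j)\chi_j,\\
C_{abc}C^{abc}=C_{ijk}C_{ijk}-F_{ab}F^{ab},\qquad C_{abc}C^{acb}=C_{ijk}C_{ikj}+\chi_j\chi_j.
\end{gather*}
So $\tilde U$ reduces to the $U$ of Section 1. The system is that of Section 1 together with additional canonical pairs, in each of which one member is set to zero.

By Section 2, each bracket of two constraints is then a combination of constraints and their derivatives. The coefficients are polynomial apart from powers of $1\pm\nu^0$ in the denominators. For some $r$, the bracket times $(1+\nu^0)^r$ and the bracket times $(1-\nu^0)^r$ are thus both polynomial combinations of constraints. These two polynomials in $\nu^0$ are coprime, so the bracket itself is such a combination. Thus {\it the constraints (\ref{L1})--(\ref{L3}) form a real, Lorentz covariant first class system of degree four with polynomial structure functions, which is GR when $\nu^0>0$ and $\det\|E'^\alpha_i\|>0$.} For $D=3$ the area tensors of \cite{Kha} are, up to sign, $\pi^\alpha_{ab}=\nu_aE_b^\alpha-\nu_bE_a^\alpha$.

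\bigskip
5. It remains to ask whether other variables, however many, could give a lower degree. It is enough to examine spatially constant fields on a torus of unit volume, since this restriction does not raise the degree.

The constant ADM data form a space of dimension $2n=D(D+1)$. At a general point choose the frame so that $J={\rm diag}(p_1,\ldots,p_D)$. Factor the matrix with columns $E_i$ as $g=g_-g_+y$, where $g_-$ and $g_+$ are lower and upper unitriangular and $y={\rm diag}(y_1,\ldots,y_D)$. All these quantities are algebraic functions of the ADM data. From now on, sums over $i$ are written explicitly. The potential (\ref{pot}) is
\[
\tr(Jg^{-1}dg)=\sum_ip_i\,d\ln y_i+\tr(g_+Jg_+^{-1}g_-^{-1}dg_-).
\]
The last term is a combination of the differentials of the $D(D-1)/2$ entries of $g_-$. The symplectic form is therefore
\begin{equation}
\Omega_1+\Omega_2,\qquad\Omega_1=\sum_idp_i\wedge d\ln y_i,\qquad{\rm rank}\,\Omega_2\leq2n-2D.\label{split}
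\end{equation}
The only constraint is $\sum p_i^2=(\sum p_i)^2$; call its zero set the Kasner surface. On this surface the form has rank $2n-2$, and its kernel is the direction of the motion
\[
\dot p_i=0,\qquad\dot y_i=k_iy_i,\qquad k_i\df p_i-\sum_jp_j.
\]
The $p_i$ and $k_i$ are linear combinations of each other. For $D\geq3$ the quadric is irreducible, so {\it the ratio $k_1/k_2$ is not constant} on any open part of it.

Consider any formulation, real or complex, whose constant fields have the following two properties.

(a) They form a finite-dimensional vector space $V$ with a constant symplectic form $\Omega$, and the constraints are polynomials on $V$. Near some point the constraints define a submanifold $W_0$, their differentials span its conormal spaces, and their brackets vanish on it.

(b) The ADM data are algebraic functions on $W_0$. They define a submersion from $W_0$ to the Kasner surface, under which the ADM form pulls back to $\Omega|_{W_0}$.

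\noindent Roots, denominators, redundant constraints and field dependent rescalings of the lapse are all allowed. Ashtekar's formulation and the two given above have these properties. We prove that {\it if $D\geq3$ and (a), (b) hold, then some constraint has degree at least four.}

Let $\dim V=2\ell$ and $\dim W_0=m$. By (a), $\Omega|_{W_0}$ has rank $2m-2\ell$; by (b), this equals $2n-2$. The kernel of $\Omega$ on a subspace of $V$ has dimension at most the codimension of that subspace. Hence
\begin{equation}
{\rm rank}\,\Omega\geq2n-2-2j\quad\mbox{on every subspace of $V$ of dimension }m-j.\label{rank}
\end{equation}
By (a), the Hamiltonian vector fields of the constraints span the kernel of $\Omega|_{W_0}$. By (b), this kernel projects onto the direction of the Kasner motion. So some constraint, of degree $\kappa$ say, has a vector field $X$ with
\begin{equation}
Xp_i=0,\qquad X\ln y_i=\lambda k_i,\label{flow}
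\end{equation}
where $\lambda$ is an algebraic function, not identically zero. The components of $X$ on $V$ are polynomials of degree at most $\kappa-1$. We shall show that $\lambda$ has no poles at finite points, and then compare the two sides of (\ref{flow}) at infinity.

Complexify, and let $W$ be the irreducible $m$-dimensional projective variety containing an open part of $W_0$. Adjoin the $p_i$ and the entries of $g$ to its function field. Let $\hat W$ be the normalization of $W$ in this finite extension. We use the following standard facts \cite{Mum}: $\hat W$ is projective, finite over $W$ and smooth in codimension one, and a rational function on it with no pole along any divisor is constant.

The objects $p_i,y_i,\lambda,X,\Omega_1,\Omega_2$ are rational on $\hat W$. Denote by $\psi$ the rational map from $\hat W$ to $V$. Near a general point of a prime divisor $Z$ take coordinates $(t,z)$ with $Z=\{t=0\}$. By finiteness, the map $Z\to W$ is there an immersion into projective space.

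Suppose that $Z$ does not lie at infinity and that $\lambda$ has a pole along $Z$. There are two cases.

(i) $X$ is holomorphic at the general point of $Z$ and tangent to $Z$. Then $X\ln y_i$ is holomorphic there. By (\ref{flow}), all $k_i$, and so all $p_i$, vanish on $Z$. The form $\sum p_i\,d\ln y_i$ is then holomorphic and restricts to zero on $Z$, and the same holds for $\Omega_1$. By (\ref{split}) and continuity, $\psi^*\Omega$ has rank at most $2n-2D$ on $Z$. By (\ref{rank}) with $j=1$, its rank is at least $2n-4$. This contradicts $D\geq3$.

(ii) Otherwise $X=t^{-r}Y$ with $r\geq0$, where $Y$ is holomorphic and nonzero on $Z$. The field $Y$ is transversal to $Z$. For $r=0$ this holds because case (i) is excluded. For $r>0$ it holds because $d\psi(Y)=t^rX(\psi)$ vanishes on $Z$, while $\psi|_Z$ is an immersion. Taking the $z$ to be first integrals of $Y$ and redefining $t$, we obtain $X=t^{-r}\partial_t$. By (\ref{flow}) the $k_i$ depend on $z$ only, so they are finite and nonzero for general $z$, and
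\[
\partial_t\ln y_i=t^r\lambda\,k_i(z).
\]
The left side has at most a simple pole, whose residue is the order of $y_i$ along $Z$. If $t^r\lambda$ had a pole, $k_1/k_2$ would equal a fixed ratio of integers, which is impossible.

Hence $t^r\lambda=\partial_t\tau$, where $\tau$ is holomorphic and vanishes on $Z$ to an order between $1$ and $r$. Let $\zeta$ be a primitive $(r+1)$-th root of unity. Both $\psi(t,z)$ and $\psi(\zeta t,z)$ solve $\partial_t\psi=t^rX(\psi)$ with the same initial value, so they coincide. Therefore $y_i(\zeta t,z)$ satisfies the same algebraic equation over the function field of $W$ as $y_i(t,z)$. Put
\[
\varphi_i=k_i\,[\tau(\zeta t,z)-\tau(t,z)].
\]
Then $e^{\varphi_i}=y_i(\zeta t,z)/y_i(t,z)$ is algebraic, and so is the form $d\varphi_i$. The identity
\[
\varphi_2\,d(k_1/k_2)=d\varphi_1-(k_1/k_2)\,d\varphi_2
\]
shows that $\varphi_2$ itself is algebraic. It vanishes at $t=0$, but not identically, since the order of $\tau$ is not divisible by $r+1$. A nonconstant algebraic function has a pole, where its differential has a multiple pole. But $d\varphi_2$ is the logarithmic differential of an algebraic function and has only simple poles. This is again a contradiction.

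Thus $\lambda$ is a nonzero constant or has a pole at infinity. In either case there is a divisor $Z$ at infinity along which $\lambda$ does not vanish. Near its general point, $\psi=t^{-e}\psi_0(t,z)$ with an integer $e\geq1$, $\psi_0$ holomorphic and $\psi_0(0,z)\neq0$. Use the frame $t\partial_t,\partial_z$, in which logarithmic differentials of rational functions are bounded. As $t\to0$, the map $t^ed\psi$ sends this frame to $-e\psi_0,\partial_z\psi_0$. These $m$ vectors are independent, since $Z$ is immersed in the hyperplane at infinity. This has two consequences.

First, by (\ref{rank}) with $j=0$, the matrix of $t^{2e}\psi^*\Omega$ has a limit of rank at least $2n-2>2n-2D$. By (\ref{split}), the matrix of
\[
t^{2e}\Omega_1=\sum_it^{2e}p_i\,d\ln p_i\wedge d\ln y_i
\]
cannot tend to zero. So some $p_i$ has a pole of order at least $2e$. The same is then true of some $k_i$, and of $\lambda k_i$.

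Second, $t^ed\psi(X)=t^eX(\psi)=O(t^{-e(\kappa-2)})$. The components of $X$ in our frame obey the same bound. Hence $\lambda k_i=X\ln y_i$ has a pole of order at most $e(\kappa-2)$.

Comparing the two orders gives
\begin{equation}
\kappa\geq4,
\end{equation}
as claimed. The condition $D\geq3$ is necessary, since $2+1$ gravity has quadratic first class constraints \cite{Wit}. Algebraicity in (b) is needed too, since the Kasner constraint is quadratic if the $\ln y_i$ are taken as coordinates.

\bigskip
The nonpolynomiality found in \cite{Kha} is therefore a property of the variables used there and can be removed from real GR altogether. The systems (\ref{T})--(\ref{H}) and (\ref{L1})--(\ref{L3}) have canonical brackets, first class constraints and polynomial structure functions in every dimension $D+1\geq4$. Their degree, four, equals that of Ashtekar's complex constraints and cannot be lowered within the class (a), (b). The price is that the constraints are reducible and the basic variables no longer include a gauge connection. All results here are classical; operator ordering and anomalies have not been considered.

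\end{document}
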